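\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}
\begin{center}
{\bf\Large Continued Fraction Solution of the\\[2mm]
Fractional Logistic Map and Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The logistic map with a fractional difference acting on the population
itself is solved by a continued fraction, whose first convergent is Nagai's
discrete Mittag-Leffler solution. The convergents approach the solution
geometrically, uniformly in time, order and step size. The continuum limit
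solves the Caputo fractional logistic equation for all times and all positive
initial values.
\end{abstract}

\section{Introduction}
The logistic map of Morisita and Hirota~\cite{Morisita,Hirota},
\begin{align}\label{eq:logistic}
\frac{u_n-u_{n-1}}{\varepsilon}=au_{n-1}(1-u_n)\qquad(a>0),
\end{align}
discretizes the equation $du/dt=au(1-u)$ without destroying its solvability.
The variable $1/u_n-1$ obeys a linear equation, and hence
\begin{align}\label{eq:classical}
u_n=\frac{1}{1+g(1+a\varepsilon)^{-n}},\qquad g=\frac{1-u_0}{u_0}.
\end{align}
Nagai~\cite{Nagai} put a fractional difference $\Delta_*^p$ into that linear
equation. He obtained a map with memory which is solved by
\begin{align}\label{eq:nagai}
u_n=\frac{1}{1+gF_p(-a;n)},
\end{align}
where $F_p$ is a discrete Mittag-Leffler function. Later work has found the
asymptotics of such functions~\cite{Nechvatal} and decay estimates for
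nonlinear schemes~\cite{Dong}. Other fractional logistic maps are reviewed
in~\cite{Edelman}.

A fractional difference has no chain rule, so \eqref{eq:nagai} does not solve
the equation obtained by putting $\Delta_*^p$ into \eqref{eq:logistic} itself,
\begin{align}\label{eq:flm}
\Delta_*^pu_n=au_{n-1}(1-u_n).
\end{align}
The same difficulty is well known for the Caputo equation
\begin{align}\label{eq:fle}
\partial_t^pu=au(1-u).
\end{align}
West~\cite{West} proposed a series of Mittag-Leffler functions as its exact
solution, but Area, Losada and Nieto~\cite{ALN} showed that the series does not
satisfy it. There are expansions in powers of $t^p$~\cite{OB,DL,AN,CGP}, whose
convergence is established near $t=0$. The theory of Bellman and
Harris~\cite{BH} gives a series in powers of $1-u_0$, which converges for all
$t$ when $|1-u_0|\le1$.

In this paper we solve \eqref{eq:flm} and \eqref{eq:fle} by continued fractions.
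To include Nagai's result, we consider the family
\begin{align}\label{eq:family}
\Delta_*^px_n=-ax_n(1-cx_{n-1}),\qquad
x_n=\frac{1-u_n}{c+(1-c)u_n}\qquad(0\le c\le1).
\end{align}
Every member reduces to \eqref{eq:logistic} at $p=1$. The case $c=0$ is Nagai's
map and the case $c=1$ is \eqref{eq:flm}. We prove that
\begin{align}\label{eq:main}
u_n=\cfrac{1}{1+\cfrac{\alpha_1(n)g}{1+\cfrac{c\,\alpha_2(n)g}
{1+\cfrac{c\,\alpha_3(n)g}{1+\cdots}}}}\,,\qquad \alpha_1(n)=F_p(-a;n).
\end{align}
The coefficients are positive and depend on neither $u_0$ nor $c$. They are
ratios of Hankel determinants whose entries are finite sums of products of
values of $F_p$. For $c=1$ and every $u_0>0$, stopping at $\alpha_N$ causes an
error of at most
\begin{align}\label{eq:theta}
|1-u_0|\,\theta^N,\qquad \theta=\frac{|1-\sqrt{u_0}|}{1+\sqrt{u_0}}<1,
\end{align}
whatever $n,p,a,\varepsilon$ may be, and no smaller ratio has this property.
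The expansion and the error bound carry over to \eqref{eq:fle}.

The solution is not a closed form of fixed length, and we show that no formula
of bounded degree in $u_0$, such as \eqref{eq:nagai}, can replace it. For $c>0$
the degree of $u_n$ is a Fibonacci number, and the solution of \eqref{eq:fle} is
not rational in $u_0$ at any $t>0$.

All of this rests on one fact, which to our knowledge is new: the map
$u_0\mapsto u_n$ preserves the upper half-plane. The passage from such functions
to moments and continued fractions is classical~\cite{Baker,LiuPego}, and our
computation of the degree uses Halburd's idea of counting
preimages~\cite{Halburd}. Section 2 collects what we need about the fractional
difference. Section 3 solves the map, and section 4 takes the continuum limit.

\section{Fractional difference}
Throughout, $0<p<1$, $a>0$, $\varepsilon>0$ and $\lambda=a\varepsilon^p$. Put
\begin{align*}
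b_j=(-1)^j\binom{p-1}{j}\quad(j\ge0),\qquad e_j=b_{j-1}-b_j\quad(j\ge1).
\end{align*}
Then $b_0=1$, $b_j/b_{j-1}=(j-p)/j$, $b_j\sim j^{-p}/\Gamma(1-p)$ and
$e_j=pb_{j-1}/j>0$.

\begin{defi}[Nagai~\cite{Nagai}]
The difference of order $p$ of a sequence $x_0,x_1,\dots$ is
\begin{align}\label{eq:def}
\Delta_*^px_n=\varepsilon^{-p}\sum_{j=0}^{n-1}b_j(x_{n-j}-x_{n-j-1})
\qquad(n\ge1).
\end{align}
\end{defi}
Collecting terms, we can write
\begin{align}\label{eq:weights}
\varepsilon^p\Delta_*^px_n=x_n-\sum_{j=0}^{n-1}w_{n,j}x_j,\qquad
w_{n,0}=b_{n-1},\quad w_{n,j}=e_{n-j}\ \ (1\le j<n).
\end{align}
The weights are positive and $\sum_jw_{n,j}=1$.

\begin{lemma}\label{lem:weights}
For $0\le j<n$, the ratio $w_{m,j}/w_{m,n}$ is nondecreasing in $m>n$.
\end{lemma}
\pf The ratio $e_{k+1}/e_k=(k-p)/(k+1)$ increases with $k$, and so does
$e_{k+r}/e_k$ for each $r\ge1$. This settles $j\ge1$. For $j=0$ we apply it to
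each term of $w_{m,0}/w_{m,n}=\sum_{i\ge0}e_{m+i}/e_{m-n}$.\epf

Let $F_n=F_p(-a;n)$ be the solution of $\Delta_*^pF_n=-aF_n$ with $F_0=1$. For
$\lambda<1$ and $n\ge1$ it is given by Nagai's series
\begin{align*}
F_n=\sum_{j=0}^\infty(-\lambda)^j\frac{\Gamma(n+pj)}{\Gamma(pj+1)\Gamma(n)},
\end{align*}
but we allow every $\lambda>0$. Put $f_n=F_{n-1}-F_n$. The next lemma belongs to
the known linear theory (see, for example,~\cite{Nechvatal}), and we include a
short proof.

\begin{lemma}\label{lem:linear}
The solution of $\Delta_*^px_n=-ax_n+ah_n$ is
\begin{align}\label{eq:duhamel}
x_n=x_0F_n+\sum_{l=1}^nf_{n-l+1}h_l.
\end{align}
Moreover $F_n>0$, $f_n>0$, $\sum_{n\ge1}f_n=1$, and as $n\to\infty$
\begin{align}\label{eq:Fasym}
F_n\sim\frac{(n\varepsilon)^{-p}}{a\Gamma(1-p)},\qquad f_n=O(n^{-1-p}).
\end{align}
\end{lemma}
\pf Write $\hat x=\sum_{n\ge1}x_n\zeta^{n-1}$ and $s=1-\zeta$. By
\eqref{eq:def},
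\begin{align}\label{eq:gf}
\varepsilon^p\sum_{n\ge1}\zeta^{n-1}\Delta_*^px_n=s^p\hat x-s^{p-1}x_0.
\end{align}
Hence $\hat F=s^{p-1}/(s^p+\lambda)$, $\hat f=1-s\hat F=\lambda/(s^p+\lambda)$
and $\hat x=x_0\hat F+\hat f\hat h$, which is \eqref{eq:duhamel}. The classical
formula~\cite{GM}
\begin{align*}
\frac{s^{p-1}}{s^p+\lambda}=\int_0^\infty\frac{K(r)\,dr}{s+r},\qquad
K(r)=\frac{\sin\pi p}{\pi}\,
\frac{\lambda r^{p-1}}{r^{2p}+2\lambda r^p\cos\pi p+\lambda^2}
\end{align*}
gives $F_n=\int_0^\infty(1+r)^{-n}K\,dr$ for $n\ge1$ and
$f_n=\int_0^\infty r(1+r)^{-n}K\,dr$ for $n\ge2$, while
$f_1=\lambda/(1+\lambda)$. The function $r^{1-p}K(r)$ is positive and bounded,
and tends to $\sin\pi p/(\pi\lambda)$ as $r\to0$. Thus \eqref{eq:Fasym} follows
from $\int_0^\infty r^{\nu-1}(1+r)^{-n}dr\sim\Gamma(\nu)n^{-\nu}$ with $\nu=p$
and $\nu=p+1$. Finally $\sum f_n=F_0=1$.\epf

\section{Fractional logistic map}
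We first treat \eqref{eq:flm}. Put $v_n=1-u_n$ and $z=v_0$. By
\eqref{eq:weights} the map reads
\begin{align}\label{eq:v}
v_n=\frac{S_n}{D_{n-1}},\qquad S_n=\sum_{j=0}^{n-1}w_{n,j}v_j,\qquad
D_n=1+\lambda-\lambda v_n.
\end{align}

\begin{lemma}\label{lem:angle}
If $\im z>0$, then every $v_n$ is defined and
\begin{align}\label{eq:angle}
0<\arg S_{n+1}\le\arg v_n<\pi.
\end{align}
\end{lemma}
\pf For $\im\zeta>0$ let $\kappa(\zeta)=\re\zeta/\im\zeta=\cot\arg\zeta$. For
$m>n$ let
\begin{align*}
S_m^{(n)}=\sum_{j=0}^nw_{m,j}v_j
\end{align*}
be the part of $S_m$ already known at time $n$. In particular
$S_{n+1}^{(n)}=S_{n+1}$. We prove by induction the stronger statement that
$v_0,\dots,v_n$ lie in the upper half-plane and
\begin{align}\label{eq:chain}
\kappa(v_n)\le\kappa(S_{n+1}^{(n)})\le\kappa(S_{n+2}^{(n)})\le\cdots.
\end{align}
For $n=0$ all these numbers equal $\kappa(z)$. Suppose that the statement holds
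for $n-1$.

The triangle with vertices $0$, $1+\lambda$ and $\lambda v_{n-1}$ has the angle
$\arg v_{n-1}$ at $0$ and the angle $\psi=-\arg D_{n-1}>0$ at $1+\lambda$.
Therefore
\begin{align*}
0<\arg S_n<\arg S_n+\psi\le\arg v_{n-1}+\psi<\pi.
\end{align*}
Since $\arg v_n=\arg S_n+\psi$, we obtain $\im v_n>0$ and
$\kappa(v_n)<\kappa(S_n^{(n-1)})$.

For $m>n$ we have $S_m^{(n)}=S_m^{(n-1)}+w_{m,n}v_n$, and hence
\begin{align*}
\kappa(S_m^{(n)})-\kappa(v_n)
=\frac{r_m}{r_m+\im v_n}\Bigl\{\kappa(S_m^{(n-1)})-\kappa(v_n)\Bigr\},\qquad
r_m=\sum_{j=0}^{n-1}\frac{w_{m,j}}{w_{m,n}}\im v_j.
\end{align*}
The first factor is positive and nondecreasing in $m$ by
Lemma~\ref{lem:weights}. So is the second, by the induction hypothesis and the
preceding paragraph. This proves \eqref{eq:chain}.\epf

We call a real rational function which maps the open upper half-plane into
itself a Pick function. As is well known, such a function is nonconstant and
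has the form
\begin{align}\label{eq:pick}
\beta+\gamma_0z+\sum_i\frac{\gamma_i}{z_i-z}
\qquad(\beta,z_i\in\mathbb R,\ \gamma_0\ge0,\ \gamma_i>0).
\end{align}
Its poles on the Riemann sphere are therefore simple and lie in
$\mathbb R\cup\{\infty\}$, and its derivative is positive at the other real
points. No pole can cancel in a positive linear combination of Pick functions.
By Lemma~\ref{lem:angle}, $v_n$, $S_n$ and $1/D_n$ are Pick functions of $z$.

\begin{lemma}\label{lem:degree}
The degree $d_n$ of $u_n$ as a rational function of $u_0$ satisfies
\begin{align*}
d_0=d_1=1,\qquad d_n=d_{n-1}+d_{n-2}.
\end{align*}
\end{lemma}
\pf Let $P_n$ be the set of poles of $v_n$ and $Z_n$ the set of zeros of $D_n$
on the Riemann sphere. Each has $d_n$ elements. We have $P_0=\{\infty\}$, and we
put $P_{-1}=\emptyset$. Suppose that $P_0\cup\dots\cup P_{n-1}$ is the disjoint
union of $P_{n-1}$ and $P_{n-2}$, as it is for $n=1$. This union is the set of
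poles of $S_n$. We examine $v_n=S_n/D_{n-1}$ at a point $\zeta$.

(i) If $\zeta\in P_{n-1}$, the numerator and the denominator both have simple
poles. Thus $\zeta\notin P_n$ and $\zeta\notin Z_{n-1}$.

(ii) If $\zeta\in P_{n-2}$, only the numerator has a pole, so $\zeta\in P_n$.
Since the poles of $v_n$ are simple, $\zeta\notin Z_{n-1}$.

(iii) Any other $\zeta$ is finite, and it can be a pole of $v_n$ only if
$\zeta\in Z_{n-1}$. In that case $\zeta$ is real and
$v_{n-1}(\zeta)=1+1/\lambda>0$. By \eqref{eq:angle},
$\arg S_n(\zeta+i\eta)\to0$ as $\eta\downarrow0$. If $S_n(\zeta)$ vanished, this
argument would tend to $\pi/2$, because $S_n'(\zeta)>0$. Hence
$S_n(\zeta)\ne0$ and $\zeta\in P_n$.

So $P_n$ is the disjoint union of $Z_{n-1}$ and $P_{n-2}$, and it does not meet
$P_{n-1}$. This gives both the recurrence and the hypothesis for the next
step.\epf

We can now write the solution as an average of the classical solutions
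\eqref{eq:classical}. Let $\Omega=\mathbb C\setminus(-\infty,0]$, and recall
that $g=(1-u_0)/u_0$.

\begin{theorem}\label{th:mixture}
For each $n\ge0$ there is a probability measure $\rho_n$, independent of $u_0$
and supported on exactly $d_n$ points of $(0,1]$, such that for all
$u_0\in\Omega$ the solution of \eqref{eq:flm} is
\begin{align}\label{eq:mixture}
u_n=\int\frac{u_0}{u_0+(1-u_0)y}\,d\rho_n(y)=\int\frac{d\rho_n(y)}{1+gy}.
\end{align}
Its moments $m_k(n)=\int y^kd\rho_n$ are $m_0(n)=1$, $m_1(n)=F_n$ and
\begin{align}\label{eq:moments}
m_k(n)=F_n-\sum_{l=1}^nf_{n-l+1}\sum_{j=1}^{k-1}m_j(l-1)\,m_{k-j}(l)
\qquad(k\ge2).
\end{align}
\end{theorem}
\pf For nonreal $z$ the orbit is defined, by Lemma~\ref{lem:angle} and complex
conjugation. For real $z\le1$, induction in \eqref{eq:v} gives $v_n\le1$ and
$D_n\ge1$. So the $d_n$ poles $z_i$ of $v_n$ lie in $(1,\infty]$. Put
$y_i=1-1/z_i\in(0,1]$. Since $v_n=0$ at $z=0$, the form \eqref{eq:pick} can be
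rewritten as
\begin{align}\label{eq:vmix}
v_n=\sum_{i=1}^{d_n}\omega_i\frac{y_iz}{1-z+y_iz},\qquad\omega_i>0,
\end{align}
where $y_i=1$ accounts for a pole at infinity. Since $v_n=1$ at $z=1$, we have
$\sum\omega_i=1$. This proves \eqref{eq:mixture}, with mass $\omega_i$ at $y_i$.

Equation \eqref{eq:flm} says that $\Delta_*^pv_n=-av_n+av_{n-1}v_n$. By
Lemma~\ref{lem:linear},
\begin{align}\label{eq:vsum}
v_n=v_0F_n+\sum_{l=1}^nf_{n-l+1}v_{l-1}v_l.
\end{align}
For $|g|<1$ we have $v_n=-\sum_{k\ge1}m_k(n)(-g)^k$, with $m_k(0)=1$. Comparing
coefficients in \eqref{eq:vsum} gives the moments.\epf

\begin{rem}\rm
The measure $\rho_1$ is the unit mass at $(1+\lambda)^{-1}$. The measure
$\rho_2$ has mass $(1-p)/(2+\lambda)$ at $y=1$ and the remaining mass at
$y=(1+\lambda)^{-2}$. The first of these atoms is produced by the memory and
disappears as $p\to1$.
\end{rem}

We recall the facts from Stieltjes' theory that we use
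(\cite[Ch.~5]{Baker}, \cite[\S1.4]{Gautschi}). Let $\rho$ be a probability
measure on $[0,1]$ with moments $m_k$. Assume that its support either consists
of $d$ points of $(0,1]$ or is infinite, in which case $d=\infty$. Put
$H_0=\tilde H_0=1$ and
\begin{gather}
H_k=\det(m_{i+j})_{i,j=0}^{k-1},\qquad
\tilde H_k=\det(m_{i+j+1})_{i,j=0}^{k-1},\nonumber\\
\alpha_{2k-1}=\frac{\tilde H_kH_{k-1}}{H_k\tilde H_{k-1}},\qquad
\alpha_{2k}=\frac{H_{k+1}\tilde H_{k-1}}{H_k\tilde H_k}.\label{eq:hankel}
\end{gather}
For $1\le N<2d$ we then have $\alpha_N>0$ and
\begin{align}\label{eq:gauss}
C_N:=\cfrac{1}{1+\cfrac{\alpha_1g}{1+\cfrac{\alpha_2g}
{\ddots\,\cfrac{}{1+\alpha_Ng}}}}=\int\frac{d\rho^{[N]}(y)}{1+gy}.
\end{align}
Here $\rho^{[N]}$ is the Gauss quadrature of $\rho$ for odd $N$, and the
Gauss--Radau quadrature with a node at $0$ for even $N$. It is a probability
measure on $[0,1]$ with moments $m_0,\dots,m_N$. For smooth real $\varphi$, the
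error $\int\varphi\,d(\rho-\rho^{[N]})$ is a nonnegative multiple of a value of
$\varphi^{(N+1)}$ on $[0,1]$. If $d$ is finite, then $\rho^{[2d-1]}=\rho$, and we
put $\rho^{[N]}=\rho$ and $C_N=C_{2d-1}$ for $N\ge2d$.

\begin{theorem}\label{th:main}
Define $\alpha_k(n)$ by \eqref{eq:moments} and \eqref{eq:hankel} for
$1\le k\le2d_n-1$. These numbers are positive, and $\alpha_1(n)=F_p(-a;n)$. For
$0\le c\le1$ and $u_0>0$, the solution of \eqref{eq:family} is the continued
fraction \eqref{eq:main}, ending with $\alpha_{2d_n-1}(n)$. Its degree in $u_0$
is $1$ if $c=0$ and $d_n$ if $c>0$.
\end{theorem}
\pf For $c=1$ this follows from Theorem~\ref{th:mixture} and \eqref{eq:gauss}.
For $c=0$ the equation is linear and $x_n=gF_n$. For $0<c<1$, the variable
\begin{align*}
\tilde u_n=1-cx_n=\frac{u_n}{c+(1-c)u_n}
\end{align*}
satisfies \eqref{eq:flm} with $\tilde u_0>0$. By \eqref{eq:mixture} it stays
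between $\tilde u_0$ and $1$, so $u_n$ is defined and stays between $u_0$ and
$1$. We now apply the case $c=1$ to $\tilde u_n$ and use
$1/\tilde u_n-1=c(1/u_n-1)$. This M\"obius change of variable preserves the
degree.\epf

\begin{rem}\rm
For $c>0$ we have $n^{-1}\log d_n\to\log\frac{1+\sqrt5}{2}$. By the degree
criterion of Bellon and Viallet~\cite{BV}, Nagai's map is thus the only
integrable member of \eqref{eq:family}. The next theorem shows that the number
of terms needed for a given accuracy nevertheless stays bounded in $n$.
\end{rem}

Let $u_n^{[N]}$ be the convergent $C_N$ for the measure $\rho_n$. In particular
$u_n^{[1]}$ is Nagai's solution \eqref{eq:nagai}.

\begin{theorem}\label{th:error}
Let $u_n$ solve \eqref{eq:flm} with $u_0>0$, let $\theta$ be as in
\eqref{eq:theta}, and let $N\ge1$.
\begin{enumerate}
\item[(a)] If $u_0<1$, then $u_n^{[N]}\le u_n$ for odd $N$ and
$u_n\le u_n^{[N]}$ for even $N$. If $u_0>1$, then $u_n^{[N]}\le u_n$ for all $N$.
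\item[(b)] For all $n\ge0$,
\begin{align}\label{eq:error}
|u_n-u_n^{[N]}|\le\min\Bigl\{|1-u_0|\,\theta^N,\
\frac{(1-u_0)^2}{u_0}F_n\,\theta^{N-1}\Bigr\}.
\end{align}
\item[(c)] The supremum of $|u_n-u_n^{[N]}|$ over $n,p,a,\varepsilon$ is at least
$\sqrt{u_0}\,\theta^{N+1}$.
\end{enumerate}
\end{theorem}
\pf We may assume $u_0\ne1$. The difference $u_n-u_n^{[N]}$ is the quadrature
error for $\varphi(y)=1/(1+gy)$, where $g>-1$. On $[0,1]$ the derivative
$\varphi^{(N+1)}$ has the sign of $(-g)^{N+1}$, which proves (a).

By a theorem of Chebyshev~\cite[Ch.~II]{Achieser}, for real $\xi$ with $|\xi|>1$
the best uniform approximation to $1/(\xi-x)$ on $[-1,1]$ by polynomials of
degree at most $N\ge0$ has the error $(|\xi|-\sqrt{\xi^2-1})^N/(\xi^2-1)$. With
$x=1-2y$ and $\xi=(1+u_0)/(1-u_0)$ we have $\varphi=2g^{-1}/(\xi-x)$. So there
are polynomials $Q_N$ of degree at most $N$ such that
\begin{align*}
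\max_{0\le y\le1}|\varphi(y)-Q_N(y)|=\tfrac12|1-u_0|\,\theta^N.
\end{align*}
The measure $\rho_n-\rho_n^{[N]}$ annihilates polynomials of degree at most $N$,
and $\varphi=1-gy\varphi$. Therefore
\begin{align*}
u_n-u_n^{[N]}=\int(\varphi-Q_N)\,d(\rho_n-\rho_n^{[N]})
=-g\int(\varphi-Q_{N-1})\,y\,d(\rho_n-\rho_n^{[N]}).
\end{align*}
Both $\rho_n$ and $\rho_n^{[N]}$ have mass $1$ and mean $F_n$, so the two
expressions give the two bounds in (b).

For (c), take $a=\varepsilon=1$ and put $q=\sqrt{u_0}$. As $p\to0$ with $n$
fixed, $b_j\to1$ and the map becomes $u_n=T_q(u_{n-1})$, where
\begin{align}\label{eq:T}
T_q(x)=\frac{x+q^2}{x+1},\qquad
\frac{T_q(x)-q}{T_q(x)+q}=\frac{1-q}{1+q}\cdot\frac{x-q}{x+q}.
\end{align}
This orbit tends to $q=(1+g)^{-1/2}$ as $n\to\infty$. For probability measures
on $[0,1]$, convergence of $\int(1+gy)^{-1}d\rho$ for all $g>-1$ implies weak
convergence. Hence the arcsine law, for which this integral is $(1+g)^{-1/2}$,
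lies in the weak closure of the measures $\rho_n$. Its coefficients are
$\alpha_1=1/2$ and $\alpha_k=1/4$ for $k\ge2$. Its convergents are therefore
positive and satisfy $1/C_N=T_{1/q}(1/C_{N-1})$ with $C_0=1$. By \eqref{eq:T},
\begin{align*}
|q-C_N|=(q+C_N)\theta^{N+1}\ge q\theta^{N+1}.
\end{align*}
The Hankel determinants of the arcsine law do not vanish, so $C_N$ depends
continuously on the measure at this law. This proves (c).\epf

We close this section with the long-time behavior.

\begin{theorem}\label{th:asym}
For every $u_0>0$, the solution of \eqref{eq:flm} satisfies
\begin{align*}
1-u_n=(1-u_0)F_n+(1-u_0)^2F_n^2+o(n^{-2p})\qquad(n\to\infty).
\end{align*}
\end{theorem}
\pf The denominators in \eqref{eq:vmix} lie between $u_0$ and $1$, so
$|v_n|\le|v_0|F_n/\min(1,u_0)$. By \eqref{eq:Fasym}, the terms with $l\le n/2$ in
\eqref{eq:vsum} contribute $O(n^{-1-p}\sum_{l\le n}l^{-2p})=o(n^{-2p})$. The
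other terms are $f_kv_{n-k}v_{n-k+1}$ with $k<n/2+1$, and each is bounded by a
fixed multiple of $f_kF_n^2$. Since $\sum f_k=1$, we first get
$v_n=v_0F_n+O(F_n^2)$. It follows that $v_{n-k}v_{n-k+1}/F_n^2\to v_0^2$ for each
fixed $k$, and dominated convergence finishes the proof.\epf

Thus the rate $n^{-p}$ observed in~\cite{Nagai} holds for the nonlinear map as
well, but the amplitude is $u_0$ times that of \eqref{eq:nagai}.

\section{Fractional logistic equation}
As usual, a solution of \eqref{eq:fle} means a continuous solution of
\begin{align}\label{eq:volterra}
u(t)=u_0+a\int_0^t\Phi(t-s)\,u(s)(1-u(s))\,ds,\qquad
\Phi(t)=\frac{t^{p-1}}{\Gamma(p)}.
\end{align}
There is at most one, because the nonlinearity is locally
Lipschitz~\cite[Ch.~6]{Diethelm}. Put $E(t)=E_p(-at^p)$, where
$E_p(x)=\sum_{j\ge0}x^j/\Gamma(pj+1)$ is the Mittag-Leffler function.

\begin{theorem}\label{th:cont}
For every $u_0\in\Omega$, the solution of \eqref{eq:fle} exists for all $t\ge0$
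and equals
\begin{align}\label{eq:cmix}
u(t)=\int\frac{u_0}{u_0+(1-u_0)y}\,d\sigma_t(y).
\end{align}
Here $\sigma_t$ is a probability measure on $[0,1]$, independent of $u_0$, with
moments $\mu_0=1$, $\mu_1(t)=E(t)$ and
\begin{align}\label{eq:cmom}
\mu_k(t)=E(t)+\int_0^tE'(t-s)\sum_{j=1}^{k-1}\mu_j(s)\mu_{k-j}(s)\,ds
\qquad(k\ge2).
\end{align}
For $t>0$ the support of $\sigma_t$ is infinite, and the coefficients
$\alpha_k(t)$ formed from these moments by \eqref{eq:hankel} are all positive.
For $t>0$ and $u_0>0$,
\begin{align}\label{eq:ccf}
u(t)=\cfrac{1}{1+\cfrac{E_p(-at^p)\,g}{1+\cfrac{\alpha_2(t)g}
{1+\cfrac{\alpha_3(t)g}{1+\cdots}}}}\,.
\end{align}
The convergents satisfy (a) and (b) of Theorem~\ref{th:error} with $E(t)$ in
place of $F_n$. In particular they converge uniformly on $0<t<\infty$.
\end{theorem}
\pf We first let $\varepsilon\to0$ with $u_0\in\Omega$ fixed. By \eqref{eq:gf},
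the map \eqref{eq:flm} is equivalent to
\begin{align*}
u_n=u_0+a\varepsilon^p\sum_{l=1}^n\beta_{n-l}\,u_{l-1}(1-u_l),\qquad
\beta_j=\binom{j+p-1}{j}\sim\frac{j^{p-1}}{\Gamma(p)}.
\end{align*}
For $j\varepsilon\le t<(j+1)\varepsilon$ put
$\Phi_\varepsilon(t)=\varepsilon^{p-1}\beta_j$ and
$h_\varepsilon(t)=u_j(1-u_{j+1})$. Let
$U_\varepsilon=u_0+a\Phi_\varepsilon*h_\varepsilon$, where $*$ is convolution on
$[0,t]$. Then $U_\varepsilon(n\varepsilon)=u_n$.

The segment from $u_0$ to $1$ avoids $0$, so \eqref{eq:mixture} bounds $u_n$, and
hence $h_\varepsilon$, independently of $n$ and $\varepsilon$. The kernels
$\Phi_\varepsilon$ tend to $\Phi$ pointwise and are dominated by a multiple of
$t^{p-1}$, so they converge in $L^1$ on bounded intervals. Thus $U_\varepsilon$
differs by $o(1)$, locally uniformly, from the equicontinuous and locally
bounded family $u_0+a\Phi*h_\varepsilon$. By the Arzel\`a--Ascoli theorem, every
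sequence $\varepsilon\to0$ has a subsequence along which $U_\varepsilon$
converges locally uniformly to a continuous function $u$ on $[0,\infty)$. Along
it $h_\varepsilon\to u(1-u)$ locally uniformly, so $u$ solves
\eqref{eq:volterra}. By uniqueness, the whole family converges to $u$.

Now fix $t>0$, take $\varepsilon=t/n$, and let $\sigma_t$ be a weak limit point
of the measures $\rho_n$ on $[0,1]$. Then \eqref{eq:mixture} gives
\eqref{eq:cmix} for all $u_0\in\Omega$. For $t=0$ we take the unit mass at $1$.
The function $v=1-u$ satisfies $\partial_t^pv=-av+av^2$, and variation of
constants~\cite[Ch.~7]{Diethelm} yields
\begin{align}\label{eq:BH}
v(t)=v(0)E(t)-\int_0^tE'(t-s)\,v(s)^2\,ds.
\end{align}
For $|g|<1$ we have $v(t)=-\sum_{k\ge1}\mu_k(t)(-g)^k$. The coefficients lie in
$[0,1]$ and are continuous in $t$ by Cauchy's formula. We may therefore compare
coefficients in \eqref{eq:BH}, which gives the moments.

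It remains to show that $\sigma_t$ has infinite support for $t>0$. The other
assertions then follow from \eqref{eq:gauss} and the proof of
Theorem~\ref{th:error}(a),(b), which used only that $\rho_n$ is a probability
measure on $[0,1]$ with mean $F_n$.

Let $u_0>1$, so that $1\le u_n\le u_0$ by \eqref{eq:mixture}. Take $\varepsilon$
so small that $\lambda(u_0-1)\le p$, and put $\delta_n=u_n-u_{n-1}$. Subtracting
two consecutive equations \eqref{eq:flm}, we find for $n\ge2$
\begin{align*}
(1+\lambda u_{n-1})\delta_n=\{p-\lambda(u_{n-1}-1)\}\delta_{n-1}
+\sum_{j=2}^{n-1}e_j\delta_{n-j}.
\end{align*}
Since $\delta_1\le0$, all $\delta_n$ are nonpositive. As $b_j$ decreases,
\eqref{eq:def} now gives $\lambda u_{n-1}(u_n-1)\ge b_{n-1}(u_0-u_n)$. In the
limit this is the right-hand inequality in
\begin{align}\label{eq:sqrt}
\frac{at^p}{\Gamma(1+p)}\,u(t)(u(t)-1)\le u_0-u(t)
\le a\Gamma(1-p)\,t^p\,u(t)(u(t)-1).
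\end{align}
The left-hand inequality follows from \eqref{eq:volterra}, because $u$ is
nonincreasing and $u\ge1$. By \eqref{eq:sqrt}, for fixed $t>0$ and
$u_0\to\infty$ the value $u(t)$ lies between two positive multiples of
$\sqrt{u_0}$. No rational function of $u_0$ behaves in this way, so the support
of $\sigma_t$ cannot be finite.\epf

\begin{rem}\rm
West's series~\cite{West} is $\sum_k(-g)^kE_p(-kat^p)$. For $|g|<1$ the true
solution is $\sum_k(-g)^k\mu_k(t)$. The terms with $k=0,1$ agree, and
\eqref{eq:cmom} supplies the correct higher coefficients.
\end{rem}

\begin{rem}\rm
Equation \eqref{eq:BH} is the Bellman--Harris equation~\cite{BH} for binary
splitting with survival function $E$. By \eqref{eq:cmix}, the coefficient of
$(1-u_0)^k$ in $v(t)$ is $\int y(1-y)^{k-1}d\sigma_t$. For $0<u_0<1$, Gronwall's
inequality gives $u(t)\le u_0E_p(at^p)$, and letting $u_0\to0$ shows that
$\sigma_t(\{0\})=0$. The population size of this branching process is therefore
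a mixture of geometric laws. Since $\sigma_t$ has positive mass in $(0,E(t)]$,
the radius of convergence of the series is at most $1/(1-E(t))$, which tends to
$1$. For $u_0>2$ the series thus diverges at large times, whereas
\eqref{eq:ccf} converges uniformly in time.
\end{rem}

\end{document}
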